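# On the critical beta-splitting tree and the beta(2, 1)-coalescent

Claude

*Autonomous unpublished manuscript*

Aldous and Janson asked how the critical beta-splitting tree CTCS(∞) is related to the $\beta(2,1)$-coalescent. We show that both can be read off one growing random tree. Its vertices are the clades of CTCS(∞), and the branches at the vertex containing any fixed label form a $\beta(2,1)$-coalescent. The representation is unique, and we determine which $\Lambda$-coalescents have one. The tree has a compact limit of Hausdorff dimension $1.85\ldots$, which yields CTCS(∞) by cutting and the coalescent by pruning. In this coupling, the depth of a leaf equals the number of collisions plus a Poisson term, up to an error that converges in distribution.

*Keywords:* beta-coalescent; beta-splitting tree; dust; fragmentation; number of collisions; real tree

## 1. Introduction and main results

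Let $\Lambda$ be a finite measure on $[0,1]$. The $\Lambda$-coalescent of Pitman [20] and Sagitov [21] is a partition-valued Markov process started from singletons. Whenever its restriction to a finite set has $r$ blocks, any $k\ge2$ specified blocks merge at rate

$$\int_{[0,1]}x^{k-2}(1-x)^{r-k}\,\Lambda(\mathrm dx).\tag{1}$$

The $\beta(2,1)$-coalescent corresponds to $\Lambda(\mathrm dx)=2x\,\mathrm dx$.

The critical beta-splitting tree of Aldous [3] is generated in the opposite direction. Its continuous-time version CTCS($n$) starts from one block, or *clade*, of $n$ labels. A clade of size $a+b$ breaks into two specified parts of sizes $a$ and $b$ at rate

$$\frac{(a-1)!\,(b-1)!}{(a+b-1)!}=\int_0^1x^{a-1}(1-x)^{b-1}\,\mathrm dx.\tag{2}$$

These processes are consistent in $n$ and define CTCS(∞); see [4, 5].

Let $X_n$ be the number of collisions in the $\beta(2,1)$-coalescent on $n$ labels. Let $L_n$ be the number of splits that the clade of a given label undergoes in CTCS($n$), and $D_n$ the time of the last of them. Iksanov, Marynych and Möhle [18] proved that

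$$\frac{X_n-\log^2n/(2\zeta(2))}{\sqrt{2\zeta(3)\log^3n/(3\zeta^3(2))}}\tag{3}$$

is asymptotically standard normal. Aldous and Pittel [9] obtained the same limit for $L_n$, with the same constants. Time reversal cannot explain this, since splits are binary and collisions are not. In the abstract of their survey [4], Aldous and Janson single out the problem of elucidating a relation between CTCS(∞) and the $\beta(2,1)$-coalescent. Other problems from that survey have recently been solved [11, 19]. To our knowledge, this one has remained open.

The known link concerns a single lineage. Gnedin, Iksanov and Marynych [15] coupled coalescents with dust to regenerative compositions, and Iksanov [17] found such a composition along the path to a leaf of CTCS($n$). Exact constructions from trees are available for some other coalescents. Goldschmidt and Martin [16] obtained the $\beta(1,1)$-coalescent by cutting recursive trees. Abraham and Delmas [1] obtained the jump chain of the $\beta(3/2,1/2)$-coalescent by pruning uniform binary trees.

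Our starting point is the device used in [18] to prove asymptotic normality. There, the recursion over the first jump is replaced by a recursion over a fixed time. At that time the coalescent consists of singletons (dust), governed by a subordinator, and of other blocks that are few enough to be neglected. We identify the dust with a clade and keep the other blocks, regarding them as edges that join this clade to its neighbours. This gives an exact fixed-time recursion for all labels at once.

Let $S$ be a finite set of at least two labels. An *$S$-tree* is a finite unrooted tree in which every label is assigned to a vertex and every vertex of degree at most two carries a label. Each edge induces a bipartition of $S$, called a *split*, and an $S$-tree is determined by its splits ([22], Theorem 3.1.4). Its *restriction* to $S'\subset S$ is the $S'$-tree whose splits are the non-trivial traces of these splits on $S'$.

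The *items* of a vertex are its labels and its incident edges. We identify an edge item with the set of labels beyond it, so that the items of any vertex form a partition of $S$. A *move* divides the items of one vertex into two non-empty groups and replaces the vertex by two adjacent vertices, one for each group. If one group consists of a single edge, no new split arises. Such a move is called *void* and leaves the tree unchanged.

Let $\nu$ be a non-zero measure on $(0,1)$ that is invariant under $x\mapsto1-x$ and satisfies $\int x(1-x)\,\nu(\mathrm dx)<\infty$. Put

$$\lambda(a,b):=\int x^a(1-x)^b\,\nu(\mathrm dx),\qquad a,b\in\mathbb N.$$

Let $\{T^S_t:t\ge0\}$ be the Markov chain that starts from a single vertex and performs each move with group sizes $a,b$ at rate $\lambda(a,b)$. We read two kinds of partitions from it:

- $\Phi_t$ is the partition of $S$ into the label sets of the vertices;
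- $\Pi^i_t$ is the partition of $S\setminus\{i\}$ into the other items of the vertex carrying $i$.

The *critical case* is $\nu(\mathrm dx)=\mathrm dx/(x(1-x))$.

**Theorem 1.1 (Duality).** *In the critical case, the chains $T^S$, for finite $S\subset\mathbb N_0$, can be constructed on one probability space so that they are restrictions of one another. The resulting partition-valued processes have the following properties.*

(i) *$\{\Phi_t:t\ge0\}$ is CTCS(∞).*

(ii) *For every $i$, $\{\Pi^i_{2t}:t\ge0\}$ is a $\beta(2,1)$-coalescent on $\mathbb N_0\setminus\{i\}$.*

(iii) *Almost surely, for all $t$, the clades of $\Phi_t$ are the vertices of a tree $T_t$ whose restriction to each finite $S$ is $T^S_t$. The singletons of $\Pi^i_t$ are the other members of the clade of $i$. Its remaining blocks are the label sets of the components of $T_t$ left after deleting that clade.*

The next result shows that the coalescent forces this construction. By a *tree representation* of the $\Lambda$-coalescent we mean a family of time-homogeneous Markov chains on $S$-trees, one for each finite $S$, whose transitions are moves and which have two properties from every initial state. First, the chain for $S$ restricts to the chain for each $S'\subset S$. Second, each $\Pi^i$ is a Markov chain with rates (1).

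**Theorem 1.2 (Existence and uniqueness).** *Let $\Lambda\ne0$ and $\Lambda(\{1\})=0$. A tree representation exists if and only if $(1-x)\Lambda(\mathrm dx)$ is invariant under $x\mapsto1-x$. It is then unique, and is the family defined above with $\nu(\mathrm dx)=x^{-2}(1-x)^{-1}\Lambda(\mathrm dx)$.*

***Remark 1.3.*** The $\beta(a,b)$-coalescent therefore has a tree representation exactly when $a=b+1$. Its partner $\Phi$ is the beta-splitting model with parameter $b-2$. For $b=1/2$, the coalescent is the one in [1].

We now return to the critical case. Write $|C|$ for the asymptotic frequency of a clade, and $[i,j]_t$ for the set of clades on the path from $i$ to $j$ in $T_t$, endpoints included. Let $\Psi$ be the digamma function. The function

$$\phi(r):=\Psi(r+1)-\Psi(1)-\frac1{r+1},\qquad r\ge0,$$

is strictly increasing, with $\phi(0)=-1$ and $\phi(1)=1/2$. Denote its zero by $p=0.539\ldots$.

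**Theorem 1.4 (The underlying real tree).** *Almost surely, for all $i\ne j$, the limit*

$$d(i,j):=\lim_{t\to\infty,\ t\in\mathbb N}\ \sum_{C\in[i,j]_t}|C|^p$$

*exists and is positive. The completion $\mathcal T$ of $(\mathbb N_0,d)$ is a compact real tree of Hausdorff dimension $1/p$. It contains countably many cut points, each marked with a time, such that the following hold for all $t$ and all distinct $i,j,k$.*

(i) *$i$ and $j$ lie in one clade of $\Phi_t$ if and only if the geodesic between them contains no cut point with time at most $t$.*

(ii) *$j$ and $k$ lie in one block of $\Pi^i_t$ if and only if the geodesics from $i$ to $j$ and from $i$ to $k$ share a cut point with time at most $t$.*

***Remark 1.5.*** This is the counterpart of the Aldous–Pitman cutting of the Brownian tree [8], although we do not assert that the cuts are Poissonian given $\mathcal T$. Recovering a tree from its fragmentation by random regluing is the idea of [2, 10], and vertex splitting was used as a growth rule in [13]. Measuring distances by a power-sum martingale along a path is borrowed from the work of Curien and Le Gall [12] on recursive laminations.

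Finally, we account for the coincidence in (3). Take $S=\{0,\ldots,n\}$ with $n\ge2$. Realize $X_n$ as the number of jumps of $\Pi^0$, and let $\tau_n$ be the time of the last one. Realize $L_{n+1}$ and $D_{n+1}$ from the clade of $0$.

**Theorem 1.6 (Collisions and depth).** *There is a unit-rate Poisson process $\mathcal N_n$, independent of the coalescent on $\{1,\ldots,n\}$, such that almost surely*

$$R_n:=X_n+\mathcal N_n(\tau_n)-L_{n+1}\ge0\qquad\text{and}\qquad\tau_n\ge D_{n+1}.$$

*As $n\to\infty$, the pair $(R_n,\tau_n-D_{n+1})$ converges in distribution, and the means of both components converge to finite limits.*

**Corollary 1.7.** *As $n\to\infty$, $(L_{n+1}-X_n)/\log n\to6/\pi^2$ in probability, and $\mathbb EL_{n+1}-\mathbb EX_n-(6/\pi^2)\log n$ has a finite limit. In particular, the central limit theorems of [18] (for $b=1$) and of [9] (for $L_n$) are equivalent.*

## 2. Proofs of Theorems 1.1 and 1.2

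**Lemma 2.1.** *For any $\nu$ as above and any initial state, the following hold.*

(a) *The restriction of $T^S$ to $S'$ evolves as $T^{S'}$.*

(b) *$\Phi$ is a Markov chain in which a clade breaks into two specified parts of sizes $a,b$ at rate $\lambda(a,b)$.*

(c) *$\Pi^i$ is a Markov chain with rates (1), where $\Lambda(\mathrm dx)=x^2(1-x)\nu(\mathrm dx)$.*

**Proof.** Iterating the identity $\lambda(a,b)=\lambda(a+1,b)+\lambda(a,b+1)$ gives the following rule.

$(*)$ If some of the items of a vertex are divided into groups of sizes $a,b\ge1$, then the moves extending this division have total rate $\lambda(a,b)$.

(a) The vertices of the restricted tree correspond to those vertices $v$ that carry a label of $S'$ or have at least three items meeting $S'$. Their items correspond to the items of $v$ meeting $S'$, labels to labels and edges to edges. By $(*)$, each move of the restricted tree is induced at the required rate. A move at $v$ that keeps all these items together has trivial trace.

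Any other vertex has at most two items meeting $S'$, and these are edges. The trace of a move there is either trivial or already present.

(b) Apply $(*)$ to the labels of a vertex. None of the moves concerned is void.

(c) Only moves at the vertex of $i$ affect $\Pi^i$. If $\Pi^i$ has $r$ blocks, this vertex has $r+1$ items. A specified group of $k$ blocks is separated from $i$ at rate

$$\lambda(k,r+1-k)=\int x^{k-2}(1-x)^{r-k}\,x^2(1-x)\,\nu(\mathrm dx),$$

and then becomes a single item. For $k=1$, the partition does not change. □

**Proof of Theorem 1.1.** Lemma 2.1(a) and Kolmogorov's theorem give the joint construction. Its law is invariant under permutations of the labels. In the critical case, $\lambda(a,b)$ equals (2) and $\Lambda(\mathrm dx)=x\,\mathrm dx$. This proves (i) and (ii).

For (iii), we use the Poisson construction of this coalescent ([20]; see also Proposition 26 there). Take a Poisson process of atoms $(s,x)$ with intensity $\mathrm ds\,\mathrm dx/x$ on $(0,\infty)\times(0,1)$. At each atom, select every block independently with probability $x$ and merge the selected blocks. A label remains a singleton until it is first selected, which takes an exponential time of mean one. The singletons at time $t$ have frequency $\prod_{s\le t}(1-x)>0$.

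Let $C_k(t)$ be the clade of $k$. A label $j\in C_k(t)\setminus\{k\}$ is a singleton of $\Pi^k_t$. The time at which $j$ leaves $C_k$ is exponential with rate $\lambda(1,1)=1$. It is thus bounded by, and equal in law to, the time at which $j$ ceases to be a singleton. The two times therefore coincide almost surely, and $C_k(t)\setminus\{k\}$ is the dust of $\Pi^k_t$. In particular,

$$\mathbb E|C_k(t)|^r=\exp\{-t(\Psi(r+1)-\Psi(1))\},\qquad r>-1.\tag{4}$$

The items of a clade $C$ are $\{k\}$ and the blocks of $\Pi^k_t$, for any $k\in C$. Until $T_t$ has been constructed, let $[i,j]_t$ mean the set of clades for which $i$ and $j$ lie in different items. For $k\notin\{i,j\}$ and $r\ge0$, we claim that

$$\mathbb E\sum_{C\in[i,j]_t}|C|^r=\mathbb E\big[|C_k(t)|^{r-1};\,C_k(t)\in[i,j]_t\big]=\mathrm e^{-t\phi(r)}.\tag{5}$$

For the first equality, restrict both sides to clades of frequency exceeding $\varepsilon$ and average over $k\le n$, using exchangeability. Then let $n\to\infty$ and $\varepsilon\downarrow0$.

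For the second, note that given the atoms, $i$ and $j$ are still in different blocks of $\Pi^k_t$ with probability $\prod_{s\le t}(1-x^2)$. The exponential formula applies, and

$$\int_0^1\big(1-(1-x)^{r-1}(1-x^2)\big)\frac{\mathrm dx}x=\phi(r).$$

Let $N^S_t$ be the number of vertices on the path from $i$ to $j$ in $T^S_t$. It is non-decreasing in $S$. It increases by one only when a move separates the two items of a path vertex that contain $i$ and $j$. By $(*)$, this happens at rate at most one per path vertex. Comparison with a Yule process shows that $N_t:=\sup_SN^S_t$ is stochastically dominated by a geometric variable of mean $\mathrm e^t$.

Clearly, $N_t\ge\#[i,j]_t$. By (5) with $r=0$, the right-hand side has mean exactly $\mathrm e^t$. Hence $N_t=\#[i,j]_t$ almost surely. It follows that, for all large $S$, every vertex on the path from $i$ to $j$ is labelled, and the path consists of fixed clades in a fixed order.

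This holds almost surely for all $i,j$ and all integers $t$. It extends to all real times because, for $s<t$, the tree $T^S_s$ is obtained from $T^S_t$ by contracting edges.

Call two clades adjacent if their vertices are adjacent in $T^S_t$ for all large $S$. The stabilized paths show that this graph $T_t$ is connected and restricts to every $T^S_t$. A cycle would be visible in some $T^S_t$, so $T_t$ is a tree. The description of $\Pi^i_t$ follows by restriction. □

We record two consequences of this proof. First, $\#[i,j]_t$ has finite moments of all orders. Second, since paths are finite, a bipartition of $\mathbb N_0$ is an edge of $T_t$ if and only if all its non-trivial traces are splits of the corresponding trees $T^S_t$. Each edge therefore has a birth time and is present from that time on.

**Proof of Theorem 1.2.** Suppose that $(1-x)\Lambda(\mathrm dx)$ is symmetric. It has no atom at $1$, hence none at $0$. The stated $\nu$ is then symmetric, and

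$$\int x(1-x)\,\nu(\mathrm dx)=2\int x^2(1-x)\,\nu(\mathrm dx)<\infty.$$

Lemma 2.1 provides a representation.

Conversely, suppose that a representation is given. Consider a move with group sizes $a\ge2$ and $b$, where the second group contains a label $i$. It is the only move producing the corresponding merger in $\Pi^i$, so its rate is

$$\int x^{a-2}(1-x)^{b-1}\,\Lambda(\mathrm dx).\tag{6}$$

Applied to the one-vertex tree, this shows that (6) is symmetric in $a,b\ge2$. Since moments determine a finite measure on $[0,1]$, the measure $(1-x)\Lambda(\mathrm dx)$ is symmetric. Thus (6) equals $\lambda(a,b)$.

Now take any non-void move at a vertex $v$, with group sizes $a,b$, and place a new label at $v$. By consistency, the rate of the move is the sum of the rates of its two extensions.

Consider the extension in which the new label joins the second group. If $a\ge2$, its rate is $\lambda(a,b+1)$ by (6). If $a=1$, the first group is a label, because the move is not void. Using (6) for that label gives the rate $\lambda(b+1,1)=\lambda(a,b+1)$ again. In the same way, the other extension has rate $\lambda(a+1,b)$. The sum is $\lambda(a,b)$, which proves uniqueness. □

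## 3. Proof of Theorem 1.4

The infinite system has no first move, so we use a recursion over a fixed time, as in [18]. Let $\mathcal F_t$ be generated by all the chains up to time $t$.

Fix $t$ and a clade $C$ of $T_t$. The clades of $T_{t+s}$ contained in $C$ form a subtree. Use the items of $C$ as its labels, assigning an edge item to its endpoint in this subtree. Call the result $T^C_s$.

**Lemma 3.1.** *Given $\mathcal F_t$, the processes $T^C$ are independent copies of $T$. The frequency of a clade $C'\subset C$ of $T_{t+s}$ is $|C|$ times its frequency in $T^C_s$.*

**Proof.** Fix finitely many clades and, for each of them, a finite set $J$ of its items. Let $S$ be finite and meet all these clades and items. By Lemma 2.1(a), $T^S$ is Markov with respect to $(\mathcal F_t)$, and its vertices evolve independently.

Let $I$ be the set of items of the vertex representing $C$ in $T^S_t$. Its evolution can be generated by running $T^I$, with all items treated as labels, and suppressing the splits $\{e\}\,|\,I\setminus\{e\}$ for which $e$ is really an edge.

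Up to time $s$, this suppression affects the restriction to $J$ only if such a split has appeared for some $e\in J$. For given $e$, that event means that a coalescent started from $\#I-1$ blocks is absorbed by time $s$. Its probability tends to zero as $S\uparrow\mathbb N_0$, since $\#I\to\infty$ and the coalescent has dust.

By the stabilization of paths, the restriction to $J$ computed from $T^S$ eventually equals that of $T^C$. This proves the first assertion. The second follows from exchangeability of $T^C$, because the labels of $C$ form an $\mathcal F_t$-measurable infinite sequence of its items. □

**Proof of Theorem 1.4.** Except for birth times and in Step 3, all times below are integers.

*Step 1: the metric.* Let $\mathcal V$ consist of the labels and of all edges ever born. Replace each clade $C$ of $T_t$ by a star with one arm of length $|C|^p/2$ for each item, and join the stars along the edges of $T_t$. Every element of $\mathcal V$ present at time $t$ is then the tip of an arm.

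The distance between two distinct such elements is

$$d_t(u,v)=\sum_{C\in[u,v]_t}|C|^p,$$

where $[u,v]_t$ is the non-empty set of clades traversed. In each of these clades, $u$ and $v$ determine two distinct items. By Lemma 3.1,

$$d_{t+s}(u,v)=\sum_{C\in[u,v]_t}|C|^p\,d^C_s(u,v),\tag{7}$$

where, given $\mathcal F_t$, the $d^C_s(u,v)$ are independent copies of $d_s(0,1)$.

By (5) and the choice of $p$, $d_t(0,1)$ is a non-negative martingale of mean one. Put $m_q(t):=\mathbb Ed_t(0,1)^q$ and $N:=\#[0,1]_1$. For an integer $q\ge2$, expand the $q$th power of (7), taken at time one, and separate the diagonal terms:

$$m_q(s+1)\le\mathrm e^{-\phi(pq)}m_q(s)+\mathbb EN^q\,m_{q-1}(s)^q.$$

Since $\phi(pq)>0$, induction on $q$ shows that the martingale is bounded in every $L^q$. Its limit $Z:=d(0,1)$ thus has mean one and finite moments of all orders.

By (7), the limit $d(u,v)$ exists for all $u\ne v$ in $\mathcal V$, and

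$$d(u,v)=\sum_{C\in[u,v]_t}|C|^p\,d^C(u,v),\tag{8}$$

with conditionally independent copies $d^C(u,v)$ of $Z$.

The number $z:=\mathbb P\{Z=0\}<1$ satisfies $z=\mathbb Ez^N$. As $N\ge1$ and $\mathbb P\{N\ge2\}>0$, we have $z=0$. Hence $d$ is a metric on $\mathcal V$. It inherits the four-point condition from the $d_t$.

*Step 2: compactness.* Put $\Delta_n:=\min_{1\le j\le n}d(0,j)$ and $F(n):=\mathbb E\Delta_n^q$. We prove that, for integers $q\ge2$ and $0<\theta<p(q-1)$,

$$\sup_nn^\theta F(n)<\infty.\tag{9}$$

Fix $t$ and $n\ge2$. For $C\in[0,1]_t$, let $J_C$ be the number of labels from $\{2,\ldots,n\}$ in $C$. By de Finetti's theorem, given the ordered list of frequencies along the path, $J_C$ is binomial with parameters $n-1$ and $|C|$.

Let $C^*$ be the first clade on the path with $J_{C^*}\ge1$. By (8),

$$\Delta_n\le\sum_{C\in[0,1]_t:\,J_C=0}|C|^p\,d^C(0,1)+|C^*|^p\Delta^*,$$

where, given $\mathcal F_t$, $\Delta^*$ is a copy of $\Delta_{J_{C^*}}$. If there is no such clade, omit the last term and use $\Delta_n\le d(0,1)$.

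Put $K_n:=\max_{m\le n}m^\theta F(m)$. Take $q$th powers and apply Lemma A.1, once to $\mathbb P\{J_C=0\}$ and once to $\mathbb E[J_C^{-\theta};J_C\ge1]$. Together with (5), this gives

$$n^\theta F(n)\le2^qc_\theta\,\mathbb EZ^q\,\mathbb E(\#[0,1]_t)^q+2^{q+\theta}c_\theta\,\mathrm e^{-t\phi(pq-\theta)}K_n.$$

Since $pq-\theta>p$, we may choose $t$ so large that the coefficient of $K_n$ is at most $1/2$. This proves (9).

Let $0<\eta<p$, and choose $q,\theta$ with $\theta-1>q\eta$. By exchangeability, (9) and Markov's inequality,

$$\mathbb P\Big\{\max_{2^k<j\le2^{k+1}}d(j,\{1,\ldots,2^k\})>2^{-k\eta}\Big\}=\mathrm O\big(2^{k(1-\theta+q\eta)}\big).$$

These probabilities are summable. Summing the distances over successive $k$, we find that almost surely all positive labels lie within $\mathrm O(2^{-k\eta})$ of $\{1,\ldots,2^k\}$. Hence $\mathcal T$ is compact and has Hausdorff dimension at most $1/p$.

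An edge is an item of either of its end clades. Applying $\Delta_n\to0$ in the corresponding copy shows that every edge is a limit of labels. Thus $\mathcal V\subset\mathcal T$.

The edges on the path between two labels divide their distance into the consecutive summands of (8). The expected sum of the squares of these summands is $\mathrm e^{-t\phi(2p)}\mathbb EZ^2$, so their maximum tends to zero almost surely. Any two labels therefore have approximate midpoints. By density and compactness, any two points of $\mathcal T$ have a midpoint, and $\mathcal T$ is geodesic. A geodesic space satisfying the four-point condition is a real tree (see [14], Chapter 3).

*Step 3: the cut points.* Take the edges as cut points, marked with their birth times. By Theorem 1.1(iii), it suffices to show that an edge $e$ lies on the geodesic between labels $i\ne j$ exactly when its split separates them.

If it does separate them, then $d(i,e)+d(e,j)=d(i,j)$ by (8).

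For the converse, we first note that

$$d(0,2)+d(2,1)>d(0,1)\qquad\text{almost surely}.\tag{10}$$

Indeed, at a large integer time $t$, the split $\{2\}\,|\,\{0,1\}$ is present in $T_t^{\{0,1,2\}}$. The clade $C$ of $2$ then lies outside $[0,1]_t$ and contributes $2|C|^pd^C(2,0)>0$ to the difference of the two sides of (10). By the triangle inequality, no clade contributes a negative amount.

Now suppose that $e$ does not separate $i$ from $j$. At an integer time after its birth, some clade has three distinct items pointing towards $i$, $j$ and $e$. Apply (10) in the copy attached to that clade, and the triangle inequality in the others. This gives $d(i,e)+d(e,j)>d(i,j)$, as required.

*Step 4: the lower bound on the dimension.* Let $0<\kappa<1/p$ and $\psi(z):=\mathbb E\mathrm e^{-zZ}$. Write $C_0,C_1$ for the clades of $0$ and $1$ at time one. Keeping only these clades in (8) yields

$$\psi(z)\le\mathbb E\big[\psi(z|C_0|^p)W_z\big],\qquad W_z:=1_{\{C_0=C_1\}}+1_{\{C_0\ne C_1\}}\psi(z|C_1|^p).$$

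As $z\to\infty$, $W_z$ decreases to $1_{\{C_0=C_1\}}$. By (4), $\mathbb E|C_0|^{-p\kappa}<\infty$, and

$$\mathbb E\big[|C_0|^{-p\kappa};C_0=C_1\big]=\mathbb E|C_0|^{1-p\kappa}<1.$$

Hence $\rho:=\mathbb E[|C_0|^{-p\kappa}W_{z_0}]<1$ for some $z_0$. For $z\ge z_0$,

$$z^\kappa\psi(z)\le\rho\sup_{y\le z}y^\kappa\psi(y),$$

so $z^\kappa\psi(z)$ is bounded. Since $\kappa$ was arbitrary, $\mathbb EZ^{-\kappa}<\infty$ for every $0<\kappa<1/p$.

By Fatou's lemma, $n^{-2}\sum_{1\le i\ne j\le n}d(i,j)^{-\kappa}$ is almost surely bounded along a subsequence. Along a further subsequence, the uniform measures on $\{1,\ldots,n\}$ converge weakly to a probability measure $\mu$ on $\mathcal T$. Truncating the kernel shows that $\iint d^{-\kappa}\,\mathrm d\mu\,\mathrm d\mu<\infty$. By Frostman's energy criterion, the dimension of $\mathcal T$ is at least $\kappa$. □

## 4. Proofs of Theorem 1.6 and Corollary 1.7

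**Proof of Theorem 1.6.** Record all moves at the vertex of $0$, including the void ones. If this vertex has $r$ items other than $0$, the moves that separate exactly $k$ of them from $0$ have total rate

$$\binom rk\lambda(k,r+1-k)=\frac1k,\qquad1\le k\le r.$$

Those with $k\ge2$ are the collisions. Those with $k=1$ leave $\Pi^0$ unchanged and have rate one in every state. They therefore form a Poisson process $\mathcal N_n$ independent of $\Pi^0$.

At time $\tau_n$, the only item other than $0$ is an edge, so $D:=D_{n+1}\le\tau_n$. The moves that separate at least one label item from $0$ number $L_{n+1}$. Hence $R_n$ counts the *label-free* moves up to time $\tau_n$, and is non-negative.

Generate the moves by the Poisson atoms of Section 2, selecting each item other than $0$ with probability $x$. Let $Y_t$ be the number of labels other than $0$ at the vertex. This chain jumps from $y$ to $y-k$ at rate $1/k$, for $1\le k\le y$, and reaches zero at time $D$.

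We call the edge items *tokens*; they correspond to the secondary blocks of [15]. Each jump of $Y$ destroys the selected tokens and creates a new one, whose *level* is the new value of $Y$. A label-free move replaces the selected tokens by a single one. We declare that the youngest selected token survives and that the others are destroyed.

Fix $M<n$. Call a token *young* if its level is at most $M$, and *old* otherwise. By our convention, old tokens have no influence on young ones. Let $\tau^M$ be the first time, not before $D$, at which the token of level zero is the only young token. Let $R^M$ count the label-free moves up to $\tau^M$ that select a young token. Then $\tau^M\le\tau_n$ and $R^M\le R_n$.

The law of $(R^M,\tau^M-D)$ depends on $n$ only through the state at which $Y$ enters $\{0,\ldots,M\}$. For each such state, both components have finite mean.

The process $Y+1$ is the harmonic descent chain. Aldous, Janson and Li [7] proved that, for each fixed $y$, the probability $a_n(y)$ that $Y$ visits $y$ converges as $n\to\infty$. With $h_z:=\sum_{k=1}^z1/k$, the probability of entering $\{0,\ldots,M\}$ at $y$ is

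$$a_n(y)-\sum_{z=y+1}^M\frac{a_n(z)}{(z-y)h_z},$$

so it converges too. Thus the law of $(R^M,\tau^M-D)$ converges in the Wasserstein distance of order one. By completeness for this distance, it remains to show that

$$\lim_{M\to\infty}\ \sup_{n>M}\ \mathbb E\big[(R_n-R^M)+(\tau_n-\tau^M)\big]=0.\tag{11}$$

Give each token a selection coin at every atom after its creation, even if it has been destroyed. Call it *exposed* until it is first selected together with a label. Every living token is exposed.

Given a jump of $Y$ from $z$ to $z-k$, the value $x$ has density proportional to $x^{k-1}(1-x)^{z-k}$. A token escapes selection at this jump with probability $(z-k+1)/(z+1)$. These factors telescope. Given the path of $Y$, a token of level $y$ is thus exposed at a later time $t$ with probability $(Y_t+1)/(y+1)$.

Label-free atoms select a given token at rate $\int_0^1(1-x)^{Y_t}\,\mathrm dx=1/(Y_t+1)$. Let $\delta(y)$ be the mean absorption time of $Y$ started from $y$. It follows that a token of level $y$ takes part in at most $\delta(y)/(y+1)$ label-free moves before time $D$, on average. It is alive at time $D$ with probability at most $1/(y+1)$.

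After time $D$, an old token is destroyed no later than when it is selected together with the token of level zero. This happens at rate $1/2$, so its remaining lifetime has mean at most two. The difference $\tau_n-\tau^M$ is at most the sum of these lifetimes.

Every move after $D$ counted by $R_n-R^M$ selects either an old token, or the token of level zero while an old token is alive. Each token is selected at rate one. An old token alive at time $D$ therefore contributes at most $2+4$ to the expectation in (11). That expectation is consequently at most

$$\sum_{y>M}a_n(y)\frac{\delta(y)+6}{y+1}\le4\sup_{y>M}\frac{h_y\,(2\log(y+1)+6)}{\sqrt{y+1}},$$

by Lemma A.2. This proves (11). □

**Proof of Corollary 1.7.** We have $L_{n+1}-X_n=\mathcal N_n(\tau_n)-R_n$ and $\mathbb E\mathcal N_n(\tau_n)=\mathbb E\tau_n$. It is known that $D_n/\log n\to6/\pi^2$ in probability [9], and that $\mathbb ED_n-(6/\pi^2)\log n$ converges ([6], Theorem 1.1). Both limits now follow from Theorem 1.6. The last assertion holds because the denominator in (3) is of order $\log^{3/2}n$. □

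## Appendix

We collect the two elementary estimates used in Sections 3 and 4.

**Lemma A.1.** *For each $\theta>0$ there is $c_\theta<\infty$ such that, if $J$ is binomial with parameters $n-1$ and $y\in(0,1]$, then $\mathbb E(J+1)^{-\theta}\le c_\theta(ny)^{-\theta}$.*

**Proof.** Choose an integer $r\ge\theta$, and let $J'$ be binomial with parameters $n-1+r$ and $y$. Then

$$\mathbb E\frac1{(J+1)\cdots(J+r)}=\frac{\mathbb P\{J'\ge r\}}{n(n+1)\cdots(n+r-1)\,y^r}\le(ny)^{-r}.$$

Since $(J+1)\cdots(J+r)\le r!\,(J+1)^r$, Jensen's inequality gives the result. □

**Lemma A.2.** *In the notation of Section 4, $\delta(y)\le2\log(y+1)$ and, for every $n$,*

$$\sum_{y\ge1}\frac{a_n(y)}{h_y\sqrt{y+1}}\le4.$$

**Proof.** We use test functions, in the manner of Lemma A.2 of [18]. The generator of $Y$ is

$$\mathcal Af(y)=\sum_{k=1}^y\frac{f(y-k)-f(y)}k.$$

For concave $f$, we have $\mathcal Af(y)\le-yf'(y)$.

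The choice $f(y)=\log(y+1)$ gives $\mathcal Af(y)\le-1/2$ for $y\ge1$. Dynkin's formula then yields the first bound.

The choice $f(y)=1-(y+1)^{-1/2}$ gives $\mathcal Af(y)\le-\frac14(y+1)^{-1/2}$ for $y\ge1$. Hence $\mathbb E\int_0^D(Y_t+1)^{-1/2}\,\mathrm dt\le4$. The expected time spent at $y$ is $a_n(y)/h_y$, and the second bound follows. □
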